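# Almost bounded orbits for all contracting Matthews–Watts maps, with a power saving beyond the entropy exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a generalized Collatz map of relatively prime type, with arbitrary multipliers and negative drift. We prove that at most $CXB^{-\kappa}$ integers $|n|\le X$ fail to reach $[-B,B]$ within $O(\log X)$ steps, uniformly in $X$ and $B$. The exponent $\kappa$ is explicit and strictly larger than the classical entropy exponent of $T$. For the $3x+1$ map one can take $\kappa=0.0596$. This lowers the exponent in the bound for integers with infinite stopping time from $0.94995\ldots$ to $0.9404$.

## 1. Introduction

Fix an integer $p\ge2$ and integers $q_i,b_i$ $(0\le i<p)$ with $\gcd(q_i,p)=1$ and $p\mid q_ii+b_i$. Following Matthews and Watts [MW], define $T:\mathbb Z\to\mathbb Z$ by
$$T(n)=\frac{q_in+b_i}{p}\qquad\text{if } n\equiv i\pmod p .$$
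Put
$$a_i=\frac{|q_i|}{p},\qquad \chi=-\frac1p\sum_i\log a_i,\qquad \Lambda(s)=\frac1p\sum_i a_i^s,\qquad \tau_B(n)=\inf\{j\ge0:|T^jn|\le B\}.$$
We call $T$ *contracting* if $\chi>0$, that is, if $|q_0\cdots q_{p-1}|<p^p$. Matthews and Watts conjectured that every orbit is then bounded, and that otherwise almost every orbit diverges.

If all $a_i<1$, every orbit trivially enters a fixed finite set. So **we assume throughout that $T$ is contracting and that some $a_i>1$.** Then $\Lambda$ attains its minimum at some $s^*>0$. The *entropy exponent* $\delta>0$ is defined by $\Lambda(s^*)=p^{-\delta}$. The $3x+1$ map has $p=2$, $(q_0,q_1)=(1,3)$, $(b_0,b_1)=(0,1)$ and $\delta=0.05004\ldots$.

### Previous results

* For the $3x+1$ map, Lagarias [La, Theorems D and F], refining Terras [Te], showed that $O(X^{1-\delta})$ integers $n\le X$ never fall below their starting value. Tao [Ta] proved that almost all orbits attain almost bounded values, in logarithmic density.
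* Gonçalves, Greenfeld and Madrid [GGM] extended Tao's theorem to contracting maps with one multiplier: $q_0=1$, $b_0=0$, $q_1=\dots=q_{p-1}$.
* Mazur [Ma] obtained natural density and logarithmic time for the $3x+1$ map. Nashida obtained a power saving in $B$ for that map, uniform in $X$ [N1], and a power saving in natural density for the one-multiplier family [N2].
* Leen [Le] proved that invariant sets of the $3x+1$ map have natural densities. Petojević and Tamura [PT] proved that natural and logarithmic density are equivalent for invariant sets of certain one-multiplier maps.
* Siegel and O'Dwyer [SO] state a logarithmic density theorem over number rings that allows several multipliers. Over $\mathbb Z$ it requires $(p-1)^2|q_0\cdots q_{p-1}|<p^p$.

I quote the preprints [Le, Ma, N1, N2] from the account in [PT], and I have not seen the value of Nashida's exponent. However, a uniform bound $XB^{-\kappa}$ with $\kappa>\delta$ improves Lagarias's exponent, and I know of no earlier improvement of that exponent.

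### New results

Write $e(y)=e^{2\pi iy}$. For even $r\ge2$ and $s\ge0$ put
$$N_r(s)=\frac1p\sum_{c=0}^{p-1}\Big|\sum_{m=0}^{p-1}a_m^s\,e(cm/p)\Big|^r,\qquad 
\kappa_T=\sup_{r,s}\left(1-\frac{\log_p\max\{N_r(s),N_r(s+1/r)\}}{r-1}\right).$$

**Theorem 1.** We have $\delta<\kappa_T\le1$, and $\kappa_T>0.0596$ for the $3x+1$ map. For every $0<\kappa<\kappa_T$ there are $C,K$ such that
$$\#\{n:|n|\le X,\ \tau_B(n)>K\log X\}\le C\,X\,B^{-\kappa}\qquad\text{for all }X,B\ge1 .$$

**Corollary 2.**

(a) Let $\varepsilon>0$, and let $f(n)\to\infty$ as $|n|\to\infty$. For all $n$ outside a set of natural density zero, $|T^jn|\le f(n)$ for some $j\le(\chi^{-1}+\varepsilon)\log|n|$.

(b) For $\kappa<\kappa_T$, the number of $|n|\le X$ with $|T^jn|\ge|n|$ for all $j$ is $O(X^{1-\kappa})$. For the $3x+1$ map it is $O(X^{0.9404})$.

**Theorem 3.** If $E\subset\mathbb Z$ and $E\,\triangle\,T^{-1}E$ is finite, then $\lim_{X\to\infty}\#(E\cap[-X,X])/2X$ exists.

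There are two advances. First, the results hold for the whole class in which Matthews and Watts predict bounded orbits. For example, they cover the map with branches $n/3$, $(4n-1)/3$, $(5n-1)/3$, to which none of the results above applies. Second, the exponent exceeds $\delta$ for every map, including the $3x+1$ map.

Corollary 2(a) contains the main theorem of [GGM], since the $T$-orbit is a subsequence of the orbit used there. If all $q_i>0$, Theorem 3 also applies to $E\cap\mathbb N$. So the positive integers whose orbit contains a given number have a natural density, as observed numerically in [GGM].

The constant $C$ is ineffective, because we use the Roth–Ridout theorem. We do not prove that almost all orbits are bounded.

### Method and credit

The exponent $\delta$ comes from the first $\log_px$ steps of an orbit starting near $x$, which are exactly equidistributed. Section 3 controls $\frac r{r-1}\log_px$ steps, using the large sieve, Ridout's theorem and an additive energy bound.

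Section 4 iterates this bound at the cost of a power of $\log X$. Restarting at successive scales is used by Inselmann [I] and, for real maps, by Vasilyev [V]. I also recall a first-passage count like Lemma 4.1, for the $3x+1$ map, from a preprint of Shaik on polylogarithmic descent.

Sections 5 and 6 remove the logarithm. Several ideas there are Tao's [Ta]: pairing letters, white frequencies, the extremal induction, and combining Fourier decay with a collision bound. His planar geometry of triangles is tied to a single multiplier, and we replace it by a divisibility argument. Renewal equations for density profiles also appear in [PT].

**Conventions.** We write $I_X=\mathbb Z\cap[-X,X]$, $q=|q_0\cdots q_{p-1}|$ and $b=\max|b_i|\ge1$. The distance from $y$ to $\mathbb Z$ is $\|y\|$. Implied constants may depend on $T$ and on fixed parameters such as $\kappa,\varepsilon,A$, but never on $X$, $x$, $B$ or $k$.

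## 2. Itineraries

For a word $w=w_1\cdots w_k$ in the letters $0,\dots,p-1$, let $w_{>t}=w_{t+1}\cdots w_k$ and
$$Q_w=\prod_t q_{w_t},\qquad a_w=|Q_w|p^{-k},\qquad b_w=\sum_{t=1}^kp^{t-1}b_{w_t}Q_{w_{>t}} .$$
Then
$$b_{uv}=Q_vb_u+p^{|u|}b_v,\qquad |b_w|\le b\,p^k\sum_{t=1}^k a_{w_{>t}},\qquad |b_w|\le b\,p^k|Q_w|. \tag{2.1}$$
The pair $(|w|,Q_w)$ depends only on the letter counts. It therefore takes at most $(k+1)^p$ values on words of length at most $k$.

The *itinerary* of $n$ of length $k$ is the word of residues of $n,Tn,\dots,T^{k-1}n$ modulo $p$. The following lemma is standard [Te, MW].

**Lemma 2.1.** The integers with itinerary $w$ form one class $n_w$ modulo $p^k$, namely the solution of $Q_wn+b_w\equiv0\pmod {p^k}$. On this class $T^kn=(Q_wn+b_w)/p^k$. In particular, distinct words with the same length and the same $Q_w$ have distinct $b_w$.

*Proof.* We have $T(i+py)=T(i)+q_iy$, and $q_i$ is invertible modulo $p^{k-1}$. Induction on $k$ shows that each itinerary defines exactly one class, and gives the formula for $T^k$. That formula implies the congruence, which has a unique solution. ∎

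Random words always have independent uniform letters, so $\mathbb E\,a_w^s=\Lambda(s)^{|w|}$. Since $\Lambda(0)=1$ and $\Lambda'(0)=-\chi<0$, we may fix $s_0\in(0,1]$ and $\gamma\in(0,1)$ with $\Lambda(s_0)p^{(1-\gamma)s_0}<1$. Markov's inequality, (2.1) and the subadditivity of $y\mapsto y^{s_0}$ give, for a random word of length $k$ and some $c_0>0$,
$$\mathbb P(|Q_w|>p^{\gamma k})\le e^{-c_0k},\qquad \mathbb P(|b_w|>Zp^k)\ll Z^{-s_0}. \tag{2.2}$$

## 3. Beyond the entropy exponent

**Proposition 3.1.** Let $0<\kappa<\kappa_T$. There is $\eta\in(0,1/2)$ such that, for $x\ge1$, the set
$$\mathcal B(x)=\{n\in I_x:\ \tau_{x^{1-\eta}}(n)>3\log_px\}$$
has $O(x^{1-\kappa})$ elements.

We use two published theorems.

**The large sieve** [MV]. If the frequencies of a trigonometric polynomial $S$ lie among $L$ consecutive integers, and the points $y_h$ are $\Delta$-separated modulo 1, then
$$\sum_h|S(y_h)|^2\le(L+\Delta^{-1})\int_0^1|S|^2.$$

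**The Roth–Ridout theorem** ([R]; see [BG, §6.2]). Let $\Sigma$ be a finite set of places of $\mathbb Q$ containing $\infty$. For $v\in\Sigma$ let $L_v$ be a nonzero integral linear form in two variables. Then
$$\prod_{v\in\Sigma}|L_v(y,z)|_v\gg_\varepsilon\max(|y|,|z|)^{-1-\varepsilon}$$
for all coprime integers $y,z$ for which the product is nonzero.

Take $\Sigma$ to consist of $\infty$ and the primes dividing $pq$, and let $L_v$ be whichever of $y,z,y-z$ is smallest at $v$. The other two are units if $v$ is finite, and have size at least $\frac12\max(|y|,|z|)$ if $v=\infty$. Write $[m]$ for the largest divisor of $m$ coprime to $pq$. We obtain, for coprime $y,z$ with $yz(y-z)\ne0$,
$$[\,yz(y-z)\,]\gg_\varepsilon\max(|y|,|z|)^{1-\varepsilon}. \tag{3.1}$$

**Lemma 3.2 (spacing).** Let $G$ be a product of multipliers $q_i$, let $P$ be a power of $p$, and let $G\bar G\equiv1\pmod P$. If $h$ is an integer with $0<|h|<\min(|G|,P)$, then
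$$\|h\bar G/P\|\gg_\varepsilon|h|^{-1}|GP|^{-\varepsilon}.$$

*Proof.* Choose $c\equiv h\bar G\pmod P$ with $|c|\le P/2$, and write $cG-h=c'P$. The hypothesis on $h$ gives $cc'\ne0$ and $|c'P|\le|GP|$. Let $g=\gcd(cG,c'P)$, $y=cG/g$ and $z=c'P/g$. Then $[y]\le|c|$, $[z]\le|c'|$ and $[y-z]\le|h|/g$. So (3.1) gives $|cc'h|\gg|c'P|^{1-\varepsilon}$. Hence $|c|/P\gg|h|^{-1}|c'P|^{-\varepsilon}$. ∎

For $\omega:\mathbb Z/p\to[0,\infty)$ put $\hat\omega(c)=\sum_m\omega(m)e(cm/p)$ and $N_r[\omega]=\frac1p\sum_c|\hat\omega(c)|^r$.

**Lemma 3.3 (energy).** Let $\omega_1,\dots,\omega_j:\mathbb Z/p\to[0,\infty)$, and define $f(n)=\prod_{t=1}^j\omega_t(T^{t-1}n)$ on $\mathbb Z/p^j$. For all integers $\lambda_1,\dots,\lambda_r$ coprime to $p$ and every integer $d$,
$$\sum_{\substack{n_1,\dots,n_r\bmod p^j\\ \sum\lambda_\nu n_\nu\equiv d\ (p^j)}}f(n_1)\cdots f(n_r)\le\prod_{t=1}^jN_r[\omega_t].$$

*Proof.* We use induction on $j$, the case $j=0$ being trivial. Fix the residues $i_\nu$ of the $n_\nu$ modulo $p$. They must satisfy $\sum\lambda_\nu i_\nu\equiv d\pmod p$.

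Write $n_\nu=i_\nu+py_\nu$. Then $m_\nu=Tn_\nu=T(i_\nu)+q_{i_\nu}y_\nu$ runs once through the classes modulo $p^{j-1}$. The congruence becomes $\sum\lambda_\nu q_{i_\nu}^{-1}m_\nu\equiv d'\pmod{p^{j-1}}$ for some $d'$. By induction, the sum over the $m_\nu$ is at most $\prod_{t\ge2}N_r[\omega_t]$. The remaining sum is
$$\sum_{\sum\lambda_\nu i_\nu\equiv d\ (p)}\ \prod_\nu\omega_1(i_\nu)=\frac1p\sum_ce(-cd/p)\prod_\nu\hat\omega_1(\lambda_\nu c),$$
which is at most $N_r[\omega_1]$ by Hölder's inequality. ∎

*Proof of Proposition 3.1.* Choose $r$ and $s$ so that $N=\max\{N_r(s),N_r(s+1/r)\}$ satisfies $(\log_pN)/(r-1)<1-\kappa$. Let $\eta$ be small and $x$ large. Let $j$ be least such that $H=p^j$ satisfies $H^{r-1}\ge x$. Then $rj\le3\log_px$.

*Step 1: classes of words.* Let $n\in\mathcal B(x)$ have itinerary $w=u_1\cdots u_r$, where each block $u_\nu$ has length $j$. For $t<rj$ we have $|T^tn|>x^{1/2}$, so
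$$|T^{t+1}n|\le a_{w_{t+1}}|T^tn|(1+bx^{-1/2}).$$
Since $|n|\le x$ and $|T^tn|>x^{1-\eta}$ for $t\le rj$, it follows that
$$a_{w_1\cdots w_t}\ge\tfrac12x^{-\eta}\qquad(t\le rj). \tag{3.2}$$

For a word $u$ of length $j$, let $M_u=\max_{0\le t\le j}a_{u_{>t}}\ge1$, and let $t_u$ be the least $t$ attaining the maximum. By (2.1), $|b_u|\le bjHM_u$. Sort these words into $j^{O(1)}$ classes according to $(Q_u,t_u,M_u)$.

Fix classes $\mathcal U_1,\dots,\mathcal U_r$, with parameters $(Q_\nu,t_\nu,M_\nu)$, and put $G_\nu=Q_1\cdots Q_\nu$. By (3.2) we need only consider classes with
$$|G_\nu|\ge\tfrac12x^{-\eta}H^\nu\qquad(1\le\nu\le r). \tag{3.3}$$
Let $\mathcal N$ be the number of $n\in I_x$ with itinerary in $\mathcal U_1\times\dots\times\mathcal U_r$.

*Step 2: factorization.* Let $\alpha_\nu=\bar G_\nu/H^{r-\nu+1}$, where $\bar G_\nu$ is an inverse of $G_\nu$ modulo $H^r$. By (2.1), $b_w=\sum_\nu H^{\nu-1}b_{u_\nu}G_r/G_\nu$. So Lemma 2.1 gives
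$$n_w/H^r\equiv-\sum_\nu\alpha_\nu b_{u_\nu}\pmod 1 .$$

With $H'=\lfloor H/2\rfloor$, the function $|\frac1{H'}\sum_{0\le h<H'}e(hy)|^2$ is nonnegative, and is at least $4/\pi^2$ for $|y|\le1/H$. Its Fourier coefficients are $O(1/H)$ and vanish for $|h|>H$. The elements of $I_x$ are distinct modulo $H^r$ and satisfy $|n|/H^r\le1/H$. Summing this function over the points $y=n_w/H^r$ therefore gives
$$\mathcal N\ll\frac1H\sum_{|h|\le H}\prod_{\nu=1}^r|S_\nu(h\alpha_\nu)|,\qquad\text{where } S_\nu(y)=\sum_{u\in\mathcal U_\nu}e(b_uy).$$

*Step 3: the large sieve.* We have $|G_\nu|H^r\le x^{O(1)}$. So (3.3) and Lemma 3.2 give
$$\|h\alpha_\nu\|\gg x^{-\eta}/H\qquad\text{for }0<|h|<\tfrac12x^{-\eta}H.$$
Hence the range $|h|\le H$ splits into $O(x^\eta)$ intervals, on each of which the points $h\alpha_\nu$ are $\gg x^{-\eta}/H$ apart. The polynomial $S_\nu^{r/2}$ has frequencies of size $O(jHM_\nu)$. The large sieve yields
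$$\sum_{|h|\le H}|S_\nu(h\alpha_\nu)|^r\ll x^{2\eta}HM_\nu\int_0^1|S_\nu|^r .$$
By Hölder's inequality,
$$\mathcal N\ll x^{2\eta}\prod_{\nu=1}^r\Big(M_\nu\int_0^1|S_\nu|^r\Big)^{1/r}. \tag{3.4}$$

*Step 4: the moments.* The integral in (3.4) counts $r$-tuples from $\mathcal U_\nu$ in which the first $r/2$ values $b_u$ have the same sum as the last $r/2$. Since $Q_\nu n_u\equiv-b_u\pmod H$, the classes $n_u$ satisfy the same relation modulo $H$.

Apply Lemma 3.3 with coefficients $\pm1$, taking $\omega_t(i)=a_i^s$ for $t\le t_\nu$ and $\omega_t(i)=a_i^{s+1/r}$ for $t>t_\nu$. For $u\in\mathcal U_\nu$ we have $f(n_u)=(|Q_\nu|/H)^sM_\nu^{1/r}$. Therefore
$$(|Q_\nu|/H)^{rs}\,M_\nu\int_0^1|S_\nu|^r\le N^j .$$
With (3.3) and (3.4), this gives
$$\mathcal N\ll x^{2\eta}(|G_r|/H^r)^{-s}N^j\ll x^{(2+s)\eta+(\log_pN)/(r-1)} .$$
Sum over the $(\log x)^{O(1)}$ choices of classes, and take $\eta$ small enough. ∎

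**Lemma 3.4.** We have $\delta<\kappa_T\le1$. For the $3x+1$ map, $\kappa_T>0.0596$.

*Proof.* By orthogonality, $N_r(s)$ is a weighted count of the solutions of a congruence. The diagonal solutions give $N_r(s)\ge\sum_ia_i^{rs}\ge1$. So $\kappa_T\le1$.

All the weights $a_m^s$ are positive. So as $r\to\infty$ the term $c=0$ dominates, and
$$N_r(s)=(1+o(1))\,p^{r-1}\Lambda(s)^r$$
uniformly for $s\in[s^*,s^*+1]$. Since $\Lambda'(s^*)=0$, we have $\Lambda(s^*+1/r)^r=(1+o(1))p^{-\delta r}$. Hence
$$\kappa_T\ge\frac{r\delta-o(1)}{r-1}=\delta+\frac{\delta-o(1)}{r-1},$$
which exceeds $\delta$ for large $r$.

For the $3x+1$ map, $N_4(s)=(81^s+6\cdot9^s+1)/16^s$. Thus $N_4(1/3)=7.0668\ldots$ and $N_4(7/12)=7.0633\ldots$. So $\kappa_T\ge1-\frac13\log_27.067>0.0596$. ∎

## 4. The main bound with a logarithmic loss

**Lemma 4.1.** Let $J\ge1$ and $6pbJ\le x\le X$. For every integer $m$,
$$\#\{n\in I_X:\ \tau_x(n)\le J,\ T^{\tau_x(n)}n=m\}\ll J^{p+1}X/x .$$

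*Proof.* At most one such $n$ has $\tau_x(n)=0$. Suppose $k=\tau_x(n)\ge1$, and let $w$ be the itinerary of $n$ of length $k$. Then $x/p-b\le|m|\le x$. Put $\alpha_t=Q_{w_{>t}}/p^{k-t}$ and $\beta_t=b_{w_{>t}}/p^{k-t}$, so that
$$m=\alpha_tT^tn+\beta_t,\qquad \beta_{t-1}=\beta_t+\alpha_tb_{w_t}/p,\qquad \alpha_k=1,\quad\beta_k=0 .$$
For $t<k$ we have $|T^tn|>x$, so $|\alpha_t|\le(x+|\beta_t|)/x$. This bound also holds for $t=k$. Hence
$$x+|\beta_{t-1}|\le(1+b/x)(x+|\beta_t|),$$
and so $|\beta_0|\le x(e^{bJ/x}-1)\le2bJ$.

It follows that $|\alpha_0|X\ge|m-\beta_0|\ge x/2p$. Therefore
$$|n-m/\alpha_0|=|\beta_0/\alpha_0|\le4pbJX/x .$$
Finally, $\alpha_0$ takes at most $(J+1)^p$ values. ∎

**Proposition 4.2.** For $0<\kappa<\kappa_T$ there is $K_1$ such that, for all $X\ge3$ and $B\ge1$,
$$\#\{n\in I_X:\tau_B(n)>K_1\log X\}\ll X(\log X)^{p+2}B^{-\kappa}.$$

*Proof.* Take $\eta$ from Proposition 3.1. Put $x_i=X^{(1-\eta)^i}$ and $J=K_1\log X$, where $K_1\ge1$ is a constant large enough that $\sum_{i\ge0}3\log_px_i\le J$. We may assume $B\ge6pbJ$, since otherwise the bound is trivial.

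Let $n\in I_X$, so that $\tau_{x_0}(n)=0$. If the orbit first enters $I_{x_i}$ at a point outside $\mathcal B(x_i)$, then
$$\tau_{x_{i+1}}(n)\le\tau_{x_i}(n)+3\log_px_i.$$
So if $\tau_B(n)>J$, there is an $i$ such that $x_i>B$, $\tau_{x_i}(n)\le J$, and the entry point lies in $\mathcal B(x_i)$.

There are $O(\log X)$ indices with $x_i>B$. By Proposition 3.1 and Lemma 4.1, each accounts for $O(x_i^{1-\kappa}J^{p+1}X/x_i)=O(J^{p+1}XB^{-\kappa})$ integers. ∎

## 5. Fourier decay for arbitrary multipliers

Let $\Gamma=\mathbb Z[1/q]/\mathbb Z$. Multiplication by $p$ is an automorphism of $\Gamma$.

**Proposition 5.1.** Let $w$ be a random word of even length $k\ge2$. Let $Q\in\mathbb Z$ and $\xi\in\Gamma$ satisfy $Q\xi\ne0$ and $qQ\xi=0$. Then for every $A>0$, uniformly in $Q$ and $\xi$,
$$\big|\mathbb E\,[\mathbf 1_{Q_w=Q}\,e(\xi b_w)]\big|\ll_Ak^{-A}.$$

In this section $P=p^2$ and $R_*=\max_iq_i^2>P$. Let $R_1,R_2,\dots$ be independent copies of $Q_v$, where $v$ is a random word of length 2. Given $\theta_0\in\Gamma$, define a random walk on $\Gamma$ by
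$$\theta_j=P^{-1}R_j\theta_{j-1}.$$
Call $\theta$ *white* if $\|\theta\|\ge1/(2R_*)$. For $t\le\infty$, let $W_t$ be the number of indices $0\le j<t$ with $\theta_j$ white.

The *height* of $\theta$ is $h(\theta)=1+\log_P\operatorname{ord}(\theta)$. The order of $\theta_j$ divides that of $\theta_0$, and
$$h(\theta_j)\ge h(\theta_0)-\log_P|R_1\cdots R_j|. \tag{5.1}$$
Represent $\theta$ by $u/V\in(-\frac12,\frac12]$ with $V>0$ coprime to $p$. The *depth* $\ell(\theta)$ is the largest $\ell$ with $P^\ell\mid u$, and $\ell(0)=\infty$. It does not depend on the choice of $V$. For $\theta\neq0$ we have $\ell(\theta)\le h(\theta)$.

**Lemma 5.2.** If $\ell=\ell(\theta_0)<\infty$, then one of $\theta_0,\dots,\theta_{\ell+1}$ is white.

*Proof.* Suppose not, and let $y_j\in(-\frac12,\frac12]$ represent $\theta_j$, with $y_0=u/V$. Then $Py_j-R_jy_{j-1}$ is an integer of absolute value less than 1, so it vanishes. Thus $Vy_{\ell+1}=uR_1\cdots R_{\ell+1}/P^{\ell+1}$. The left side is an integer, so $P^{\ell+1}\mid u$. This is a contradiction. ∎

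The next lemma shows that a walk started at great depth meets many white points soon after time $\ell(\theta_0)$.

**Lemma 5.3.** For every integer $N\ge1$ and $\varepsilon>0$ there are $t$ and $\ell_0$ with the following property. If $\ell_0\le\ell=\ell(\theta_0)<\infty$, then $\mathbb P(W_{\ell+t}<N)\le\varepsilon$.

*Proof.* Represent $\theta_0$ by $u/V$ as above, and write $u=P^\ell u'$. Choose a prime $\varpi\mid p$ with $v_\varpi(u')<v_\varpi(P)$. Let $\Pi=R_1\cdots R_\ell$, and let $\mathcal G$ be the event $|\Pi|\le P^{\gamma\ell}$. By (2.2), $\mathbb P(\mathcal G)\ge1-\varepsilon/2$ for large $\ell$.

Fix $j\ge0$. Let $\Pi'=R_{\ell+1}\cdots R_{\ell+j}$, and represent $\theta_{\ell+j}$ by $u_j/V\in(-\frac12,\frac12]$. Then
$$P^ju_j=u'\Pi\Pi'+zV$$
for an integer $z$. On $\mathcal G$ we have $|u'\Pi|\le|u|\le V$, so $|z|\le P^j+R_*^j$. Thus on $\mathcal G$ the pair $(z,\Pi')$ lies in a fixed finite set, whose size $C_j$ depends only on $j$ and $T$.

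If $\ell(\theta_{\ell+j})>m$, then $P^{m+1}$ divides $u'\Pi\Pi'+zV$. For given $(z,\Pi')$, this confines $\Pi$ to one class modulo $\varpi^m$.

Modulo $\varpi^m$, the element $q_0^{-2\ell}\Pi$ is the position at time $2\ell$ of a random walk with steps $q_i/q_0$, one of which is the identity. As $\ell\to\infty$, its law tends to the uniform law on the subgroup $G_{\varpi,m}\subset(\mathbb Z/\varpi^m)^\times$ generated by these steps. The $|q_i|$ are not all equal, so some $q_i/q_0$ has infinite order in $\mathbb Q^\times$. Hence $|G_{\varpi,m}|\to\infty$ as $m\to\infty$.

We can therefore choose $m_j$, independently of $\theta_0$, so that for all sufficiently large $\ell$,
$$\mathbb P\big(\mathcal G,\ \ell(\theta_{\ell+j})>m_j\big)\le\frac{2C_j}{\min_{\varpi\mid p}|G_{\varpi,m_j}|}\le\frac\varepsilon{2N}.$$

Put $t_0=0$, $t_{i+1}=t_i+m_{t_i}+2$ and $t=t_N$. For large $\ell$, with probability at least $1-\varepsilon$ we have $\ell(\theta_{\ell+t_i})\le m_{t_i}$ for all $i<N$. By Lemma 5.2, each interval $[\ell+t_i,\ell+t_{i+1})$ then contains a white time. ∎

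**Lemma 5.4.** Let $0<\rho<1$ and $\Phi(\theta)=\mathbb E[\rho^{W_\infty}\mid\theta_0=\theta]$. Then $\Phi(\theta)\ll_{A,\rho}h(\theta)^{-A}$ for every $A>0$.

*Proof.* Fix a finite subgroup of $\Gamma$. The walk preserves it. Let $\theta_0$ maximize $h(\theta)^A\Phi(\theta)$ on this subgroup, and write $h=h(\theta_0)$ and $\ell=\ell(\theta_0)$. The maximum lies between $\Phi(0)=1$ and $h^A$. So it suffices to bound $h$ independently of the subgroup.

By the Markov property and maximality, for every $j$,
$$1\le\mathbb E\big[\rho^{W_j}\,(h/h(\theta_j))^A\big]. \tag{5.2}$$
Let $C_0=\log_PR_*$, and choose $0<\eta_0<1/(2C_0)$ with $\rho(1-2C_0\eta_0)^{-A}<1$. Suppose that $h$ is large.

If $\ell\le\eta_0h$, take $j=\ell+2\le2\eta_0h$. Then $W_j\ge1$ by Lemma 5.2, and $h(\theta_j)\ge(1-2C_0\eta_0)h$ by (5.1). This contradicts (5.2).

If $\ell>\eta_0h$, choose $N$ and $\varepsilon$ with $(2/(1-\gamma))^A(\rho^N+\varepsilon)\le\frac12$. Take $j=\ell+t$, with $t$ from Lemma 5.3. On the event $|R_1\cdots R_\ell|\le P^{\gamma\ell}$ we have
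$$h(\theta_j)\ge h-\gamma\ell-C_0t\ge(1-\gamma)h/2 .$$
So this event contributes at most $\frac12$ to (5.2). By (2.2), its complement contributes at most $h^Ae^{-2c_0\eta_0h}<\frac12$. This is again a contradiction. ∎

*Proof of Proposition 5.1.* The hypotheses give a prime $\varpi\mid q$ with $v_\varpi(\operatorname{ord}\xi)>v_\varpi(Q)$. Choose $i$ with $\varpi\mid q_i$. If $v_\varpi(Q)<k/2p$, the event $Q_w=Q$ forces the letter $i$ to occur fewer than $k/2p$ times, which has exponentially small probability. So we may assume $\operatorname{ord}\xi\ge2^{k/2p}$.

Write $k=2m$ and $w=v_m\cdots v_1$, with blocks $v_j$ of length 2. Put $R_j=Q_{v_j}$. By (2.1),
$$b_w=\sum_{j=1}^mP^{m-j}R_1\cdots R_{j-1}\,b_{v_j}.$$
Let $D=b_{01}-b_{10}$, which is nonzero by Lemma 2.1. Start the walk at $\theta_0=DP^{m-1}\xi$, so that $h(\theta_0)\gg k$. Changing $v_j$ from $10$ to $01$ adds $\theta_{j-1}$ to $\xi b_w$ and changes none of $R_1,\dots,R_m$.

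Condition on all the blocks, with $01$ and $10$ identified. This gives
$$\big|\mathbb E[\mathbf 1_{Q_w=Q}\,e(\xi b_w)]\big|\le\mathbb E[\mathbf 1_{Q_w=Q}\,Z],\qquad Z=\prod_{j:\ v_j\in\{01,10\}}|\cos\pi\theta_{j-1}| .$$
Put $\rho=1-2p^{-2}\sin^2(\pi/2R_*)$. Given $v_1,\dots,v_{j-1}$, the factor of $Z^2$ contributed by block $j$ has mean at most $\rho$ if $\theta_{j-1}$ is white, and at most 1 otherwise. Hence $\mathbb E[Z^2\rho^{-W_m}]\le1$. By Cauchy–Schwarz,
$$\big(\mathbb E[\mathbf 1_{Q_w=Q}\,Z]\big)^2\le\mathbb E[\mathbf 1_{Q_w=Q}\,\rho^{W_m}].$$

If $Q_w=Q$, then $q\theta_m=0$. Continue the walk with independent steps. With probability at least $p^{-2p}$, the product $R_{m+1}\cdots R_{m+p}$ is divisible by $q$. In that case $\theta_{m+p}=0$ and $W_\infty\le W_m+p$. So the last expectation is at most $p^{2p}\rho^{-p}\Phi(\theta_0)$. Lemma 5.4, with exponent $2A$, completes the proof. ∎

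## 6. Equidistribution and a mean value property

**Proposition 6.1.** Let $k\ge1$ and $X\ge p^{2k}$. Uniformly in $F\subset\mathbb Z$ and $c\in\mathbb Z$,
$$\#\{n\in I_X\cap T^{-k}F:\ n\equiv c\ (\mathrm{mod}\ q)\}=\frac1q\,\#(I_X\cap T^{-k}F)+O_A(Xk^{-A}).$$

*Proof.* We may assume that $k$ is large. Let
$$\mu_c(m)=\#\{n\in I_X:n\equiv c\ (\mathrm{mod}\ q),\ T^kn=m\}.$$
It suffices to prove $\|\mu_c-\mu_{c'}\|_1\ll Xk^{-A}$ for all $c,c'$.

By Lemma 2.1, $T^k$ maps the integers $n\equiv c\pmod q$ with itinerary $w$ bijectively onto the progression
$$\{m:\ p^km\equiv Q_wc+b_w\pmod{qQ_w}\}.$$
The condition $|n|\le X$ becomes $|m-b_wp^{-k}|\le a_wX$. Replace it by $|m|\le a_wX$. By the last bound in (2.1), this affects $O(1)$ terms for each word. The total error is $O(p^k)$, which is acceptable.

Write $w=uv$, with $|u|=k_1=2\lfloor(1-\gamma)k/2\rfloor$ and $|v|=k_2\ge\gamma k$. Put $Z=k^{A/s_0}$. Discard the words with $|Q_w|>p^{\gamma k}$ or $|b_v|>Zp^{k_2}$. Each word carries mass $O(Xp^{-k})$, so by (2.2) this costs $O(Xk^{-A})$.

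Group the remaining words by the value $(Q_1,Q_2)$ of $(Q_u,Q_v)$. There are at most $(k+1)^{2p}$ groups. Each is a product $\mathcal U\times\mathcal V$, where
$$\mathcal U=\{u:Q_u=Q_1\},\qquad\mathcal V=\{v:Q_v=Q_2,\ |b_v|\le Zp^{k_2}\}.$$
Fix a group, and put $Q=Q_1Q_2$ and $V=q|Q|\le qp^{k_2}$. On $\mathbb Z/V$ define
$$G(y)=p^{-k}\sum_{u\in\mathcal U,\,v\in\mathcal V}\big(\mathbf 1_{y\equiv Qc+b_{uv}}-\mathbf 1_{y\equiv Qc'+b_{uv}}\big).$$
The contribution of this group to the norm is at most
$$p^k\sum_{|m|\le|Q|Xp^{-k}}|G(p^km)|\ll X\|G\|_1 .$$

By Cauchy–Schwarz and Parseval, $\|G\|_1^2\le\sum_\xi|\hat G(\xi)|^2$. Here $\xi$ runs over $V^{-1}\mathbb Z/\mathbb Z\subset\Gamma$, and
$$\hat G(\xi)=\big(e(\xi Qc)-e(\xi Qc')\big)\cdot p^{-k_1}\sum_{u\in\mathcal U}e(\xi Q_2b_u)\cdot p^{-k_2}\sum_{v\in\mathcal V}e(\xi p^{k_1}b_v).$$
The first factor vanishes if $Q\xi=0$. Otherwise Proposition 5.1 applies to $Q_1$ and the frequency $Q_2\xi$. It bounds the second factor by $O(k^{-A'})$ for any $A'$.

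The integers $b_v$ for $v\in\mathcal V$ are distinct, by Lemma 2.1. So the squared modulus of the third factor, summed over $\xi$, is
$$Vp^{-2k_2}\,\#\{(v,v')\in\mathcal V^2:b_v\equiv b_{v'}\ (\mathrm{mod}\ V)\}\le Vp^{-k_2}\Big(1+\frac{2Zp^{k_2}}V\Big)\ll Z .$$
Hence $\|G\|_1\ll k^{-A'}Z^{1/2}$. Take $A'$ large and sum over the groups. ∎

Write $d(E,X)=\#(E\cap I_X)/2X$.

**Corollary 6.2.** Let $X$ be large and $k=\lfloor\frac14\log_pX\rfloor$. Suppose that $E$ agrees outside $I_{X^{3/4}}$ with a set of the form $T^{-k}F$. Then
$$d(T^{-1}E,X)=\frac1p\sum_id(E,a_iX)+O_A\big((\log X)^{-A}\big).$$

*Proof.* The map $T$ is injective on $\{n\in I_X:n\equiv i\pmod p\}$. Up to $O(1)$ elements, the image is $\{m\in I_{a_iX}:m\equiv T(i)\pmod{q_i}\}$. Since $q_i\mid q$, Proposition 6.1 shows that this set contains
$$|q_i|^{-1}\#(E\cap I_{a_iX})+O\big(X(\log X)^{-A}\big)$$
elements of $E$. Sum over $i$ and use $a_i/|q_i|=1/p$. ∎

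To check the hypothesis of this corollary we use the bound $|T^jn|\ge p^{-j}|n|-b$. For large $X$ it gives
$$|T^jn|>X^{1/4}\qquad\text{whenever }|n|>X^{3/4}\text{ and }j\le k. \tag{6.1}$$

## 7. Proofs of the main results

Let $X\ge Y$, with $Y$ large. For an infinite random word put
$$X_j=Xa_{w_1}\cdots a_{w_j},\qquad\sigma=\min\{j:X_j\le Y\}.$$
Then $X_\sigma\in[Y/p,Y]$. By Markov's inequality, $\mathbb P(\sigma>j)\le X^{s_0}\Lambda(s_0)^j$. So for a suitable constant $K_2$,
$$\mathbb P(\sigma>K_2\log X)\ll1/X. \tag{7.1}$$
By the strong Markov property, the expected number of visits of $\log X_j$ to any interval of length 1 is at most
$$\sum_{j\ge0}\mathbb P(a_{w_1\cdots w_j}\ge e^{-1})\le\frac{e^{s_0}}{1-\Lambda(s_0)} .$$
Consequently
$$\mathbb E\sum_{j<\sigma}(\log X_j)^{-A-1}\ll_A(\log Y)^{-A}. \tag{7.2}$$

*Proof of Theorem 1.* The claims about $\kappa_T$ are Lemma 3.4. For the counting bound we may assume that $B$ is large and $X>B$. Choose $\kappa<\kappa'<\kappa_T$ and put
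$$\beta=\frac{\kappa'-\kappa}{p+2},\qquad Y=\exp(B^\beta),\qquad E_t=\{n:\tau_B(n)>t\}\quad(t\in\mathbb R).$$
Proposition 4.2, applied with $\kappa'$, gives
$$d(E_t,y)\ll B^{-\kappa}\qquad\text{for }3\le y\le Y\text{ and }t\ge K_1\log y. \tag{7.3}$$
This settles the case $X\le Y$.

Now let $X>Y$. Since $B$ is large, $Y\ge B^4$. By (6.1), $E_t$ agrees with $T^{-k}E_{t-k}$ outside $I_{X^{3/4}}$, for every $t$. Also $E_t\subset T^{-1}E_{t-1}$. So Corollary 6.2 gives, uniformly in $t$ and $B$,
$$d(E_t,X)\le\frac1p\sum_id(E_{t-1},a_iX)+O_A\big((\log X)^{-A-1}\big).$$
Iterate this inequality up to time $\min(\sigma,j)$ and let $j\to\infty$. By (7.2) with $A=1/\beta$,
$$d(E_t,X)\le\mathbb E\,d(E_{t-\sigma},X_\sigma)+O(1/B). \tag{7.4}$$

Take $t=(K_1+K_2)\log X$. When $\sigma\le K_2\log X$, the bound (7.3) applies to $d(E_{t-\sigma},X_\sigma)$. By (7.1), the remaining event contributes $O(1/X)$. Hence $d(E_t,X)\ll B^{-\kappa}$. ∎

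*Proof of Corollary 2.* (a) Fix a large $B$, and take $t=(\chi^{-1}+\varepsilon/2)\log X$ in (7.4). By the law of large numbers, $t-\sigma\to\infty$ in probability as $X\to\infty$. So (7.3) gives $\limsup_{X\to\infty}d(E_t,X)\ll B^{-\kappa}$. All but $o(X)$ of the $n\in I_X$ satisfy $f(n)\ge B$ and $(\chi^{-1}+\varepsilon)\log|n|\ge t$. The exceptional set therefore has upper density $O(B^{-\kappa})$, and $B$ is arbitrary.

(b) Any such $n$ with $X/2<|n|\le X$ has $\tau_{X/2}(n)=\infty$. Apply Theorem 1 with $B=X/2$ and sum over dyadic ranges. ∎

*Proof of Theorem 3.* For large $X$, (6.1) shows that $E$ agrees with $T^{-k}E$ outside $I_{X^{3/4}}$. Also $d(E,X)=d(T^{-1}E,X)+O_E(1/X)$. Iterating Corollary 6.2 and using (7.2), we obtain for large $Y$ and all $X\ge Y$
$$d(E,X)=\mathbb E\,d(E,X_\sigma)+O_E(1/\log Y).$$

We use the following form of the renewal theorem [G, Chapter 3]. If a random walk has non-arithmetic steps with finite positive mean, then its overshoot over a level converges in law, as the level tends to infinity, to an absolutely continuous distribution.

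Our steps $-\log a_i$ have mean $\chi>0$. To see that they are non-arithmetic, take $a_i<1<a_{i'}$. If the logarithms were commensurable, we would have $|q_i|^m|q_{i'}|^{m'}=p^{m+m'}$ for some $m,m'\ge1$. This contradicts coprimality.

So for fixed $Y$, the law of $X_\sigma$ has an absolutely continuous limit as $X\to\infty$. The function $d(E,\cdot)$ is bounded and has finitely many discontinuities on $[Y/p,Y]$. Hence $\mathbb E\,d(E,X_\sigma)$ converges. The upper and lower limits of $d(E,X)$ therefore differ by $O_E(1/\log Y)$, and $Y$ is arbitrary. ∎

## References

[BG] E. Bombieri and W. Gubler, *Heights in Diophantine Geometry*, Cambridge University Press, 2006.

[G] A. Gut, *Stopped Random Walks*, 2nd ed., Springer, 2009.

[GGM] F. Gonçalves, R. Greenfeld and J. Madrid, *Generalized Collatz maps with almost bounded orbits*, arXiv:2111.06170.

[I] M. Inselmann, *An approximation of the Collatz map and a lower bound for the average total stopping time*, arXiv:2402.03276.

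[La] J. C. Lagarias, *The 3x+1 problem and its generalizations*, Amer. Math. Monthly 92 (1985), 3–23.

[Le] Leen, *Brownian motion in Collatz orbits*, preprint, October 2026.

[Ma] L. Mazur, *Natural-density almost-bounded Collatz orbits in logarithmic time*, preprint, July 2026.

[MV] H. L. Montgomery and R. C. Vaughan, *The large sieve*, Mathematika 20 (1973), 119–134.

[MW] K. R. Matthews and A. M. Watts, *A generalization of Hasse's generalization of the Syracuse algorithm*, Acta Arith. 43 (1984), 167–175.

[N1] Nashida, *A power-saving bound, uniform in the endpoint, for Collatz orbits that stay above a fixed barrier*, preprint, September 2026.

[N2] Nashida, *A power saving in natural density for generalized Collatz maps*, preprint, September 2026.

[PT] A. Petojević and S. Tamura, *Coalescence of orbits, natural density of invariant sets and primes for Collatz-type maps*, arXiv:2611.39424.

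[R] D. Ridout, *The p-adic generalization of the Thue–Siegel–Roth theorem*, Mathematika 5 (1958), 40–48.

[SO] M. Siegel and R. O'Dwyer, *Almost-boundedness of Collatz-type maps on number rings via Archimedean methods*, arXiv:2609.33018.

[Ta] T. Tao, *Almost all orbits of the Collatz map attain almost bounded values*, Forum Math. Pi 10 (2022), e12.

[Te] R. Terras, *A stopping time problem on the positive integers*, Acta Arith. 30 (1976), 241–252.

[V] O. Vasilyev, *Real step maps: a Terras theorem and a map whose orbits almost all diverge*, arXiv:2612.13882.
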